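\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathrm{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\title{Automorphisms of products of connected schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

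\begin{abstract}
Liendo and Lucchini Arteche proved that the automorphism group scheme of a product of indecomposable complete toric varieties is a product of wreath products. We give a necessary and sufficient condition for this formula to hold for geometrically connected separated schemes of finite type over any field. The factors need not be toric, complete, irreducible or reduced. The only obstructions are shears of one factor along another and their infinitesimal analogues. For toric varieties with arbitrary fans, we also determine when the formula holds for the abstract automorphism groups over an algebraically closed field.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ with algebraic closure $\bar k$. Except for subschemes and for test schemes of functors, a \emph{scheme} is nonempty, separated and of finite type over $k$. Geometrically integral schemes are called \emph{varieties}. A scheme $X$ is \emph{trivial} if $X=\spec k$, and \emph{indecomposable} if it is neither trivial nor a product of two nontrivial schemes. It is \emph{anti-affine} if $\OO(X)=k$. We write $\der(X)=\homo(\Omega_X,\OO_X)$ for its space of vector fields and $\aut_X$ for its functor of automorphisms, which need not be representable.

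A morphism $g\colon Y\to\aut_Z$ is the same thing as an automorphism $(y,z)\mapsto (y,g(y)z)$ of $Y\times Z$, which we call a \emph{shear}. Consider the following conditions on an ordered pair of schemes $(Y,Z)$:
\begin{enumerate}[(a)]
\item $\OO(Y)=k$ or $\der(Z)=0$;
\item every morphism $Y_{\bar k}\to\aut_{Z_{\bar k}}$ is constant, i.e.\ comes from $\aut_Z(\bar k)$.
\end{enumerate}
We call $Y_1,\ldots,Y_m$ \emph{independent} if $(Y_i,Y_j)$ satisfies (a) and (b) whenever $i\neq j$. Our main result is the following.

\begin{theorem}\label{main}
Let $X_1,\ldots,X_n$ be schemes that are connected, indecomposable and pairwise non-isomorphic over $\bar k$. Let $X=\prod_{i=1}^nX_i^{r_i}$ with $r_i\geq1$, and let $Y_1,\ldots,Y_m$ be the list of its factors, with repetitions. The natural morphism
\[\iota\colon\prod_{i=1}^n\bigl(\aut_{X_i}^{r_i}\rtimes S_{r_i}\bigr)\longrightarrow\aut_X\]
is an isomorphism if and only if $Y_1,\ldots,Y_m$ are independent.
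\end{theorem}

For varieties the criterion can be stated in terms of algebraic groups. By a theorem of Serre (\cite[Thm.~8]{Serre}, see also \cite[\S2.4]{BrionAnt}), a pointed anti-affine variety $Y$ over $\bar k$ has a universal pointed morphism to a commutative algebraic group $G(Y)$. If $Y$ is complete, then $G(Y)$ is its Albanese variety.

\begin{corollary}\label{cor}
Assume in Theorem \ref{main} that the factors are varieties. Then $\iota$ is an isomorphism if and only if, for all $i\neq j$, either $\der(Y_j)=0$, or $Y_i$ is anti-affine and $G(Y_{i,\bar k})$ has no nontrivial action on $Y_{j,\bar k}$. In particular, $\iota$ is an isomorphism if $\der(X)=0$, and also if $X$ is anti-affine and every morphism from $X_{\bar k}$ to an abelian variety is constant.
\end{corollary}

The same proof treats decomposable factors, as well as abstract automorphism groups.

\begin{theorem}\label{variants}
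\leavevmode
\begin{enumerate}[$(i)$]
\item Let $Y_1,\ldots,Y_m$ be geometrically connected schemes. Then $\prod_i\aut_{Y_i}\to\aut_{\prod_iY_i}$ is an isomorphism if and only if the $Y_i$ are independent and no two of them have isomorphic nontrivial direct factors over $\bar k$.
\item Assume in Theorem \ref{main} that $k=\bar k$ and that all the $Y_i$ but at most one are anti-affine. Then $\iota$ is bijective on $k$-points if and only if $(Y_i,Y_j)$ satisfies {\rm(b)} for all $i\neq j$.
\end{enumerate}
\end{theorem}

These results rest on a description of all the ways to write such a scheme as a product.

\begin{theorem}\label{refine}
Let $k=\bar k$ and let $Y_1,\ldots,Y_m$ be connected schemes. Assume one of the following:
\begin{enumerate}[{\rm(I)}]
\item $\der(Y_i)=0$ for every $i$;
\item all the $Y_i$ but at most one are anti-affine, and $(Y_i,Y_j)$ satisfies {\rm(b)} for all $i\neq j$.
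\end{enumerate}
Then every isomorphism $\prod_iY_i\simeq Z\times W$ is induced by decompositions $Y_i\simeq Z_i\times W_i$ and isomorphisms $\prod_iZ_i\simeq Z$ and $\prod_iW_i\simeq W$.
\end{theorem}

Theorem \ref{main} was proved for complete toric varieties by Liendo and Lucchini Arteche \cite[Thm.~1]{LL}. They also observed that the formula fails for the square of an elliptic curve, which violates (b). Similar formulas are known for smooth projective curves of genus $\neq1$ \cite[Lem.~4.8]{Mas} and, by recent work of Petracci and Villa, for two non-isomorphic indecomposable klt Fano varieties in characteristic $0$ \cite[Lem.~6.1]{PV}. Products of stable varieties are studied in \cite{BHPS}, and products of hyperbolic complex spaces in \cite{Urata}. For complete varieties, the statement on neutral components follows from Blanchard's Lemma \cite[Cor.~7.2.3]{BrionStr}, and the role of abelian varieties and complex tori in decomposition problems goes back to Fujita \cite{Fujita} and Horst \cite{Horst}.

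We borrow two tools: the decomposition operations of universal algebra \cite{CJT}, and the rigidity lemma for anti-affine schemes of C.~and F.~Sancho de Salas \cite[Thm.~1.7]{SS}. Comparing two decompositions produces a connected family of endomorphisms containing the identity. Without properness, such a family may have non-invertible members. The main new step, Proposition \ref{key}, excludes this for the families that we need.\\

Finally, we settle the toric case for all fans. Toric varieties are normal and split, and in the next statement ``isomorphic'' and ``indecomposable'' refer to the category of toric varieties.

\begin{theorem}\label{toric}
Let $X_1,\ldots,X_n$ be toric varieties of positive dimension, indecomposable and pairwise non-isomorphic. Define $X$, $Y_1,\ldots,Y_m$ and $\iota$ as in Theorem \ref{main}, and assume $m\geq2$.
\begin{enumerate}[$(i)$]
\item The morphism $\iota$ is an isomorphism if and only if $\OO(X)=k$, that is, if and only if the rays of the fan of $X$ positively span the ambient vector space.
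\item Let $k=\bar k$. Then $\iota$ is bijective on $k$-points if and only if no factor is $\GM$ and, for all $i\neq j$, either $\OO(Y_i)=k$ or $Y_j$ has no nontrivial $\GA$-action.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is a complete answer for automorphism functors. For abstract groups we do not obtain a criterion covering all non-toric products.

\section{Preliminaries on rigidity and decompositions}\label{sec:prelim}

From now on $k=\bar k$, unless stated otherwise. Products of connected schemes are then connected. Formulas involving points are meant for scheme-valued points, unless $k$-points are specified.

For coherent sheaves $\mathcal F,\mathcal G$ on $X$ and $\mathcal F',\mathcal G'$ on $Y$, finite affine covers and local presentations give the K\"unneth formula
\begin{equation}\label{kunneth}
\homo(\mathcal F\boxtimes\mathcal F',\mathcal G\boxtimes\mathcal G')=\homo(\mathcal F,\mathcal G)\otimes_k\homo(\mathcal F',\mathcal G').
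\end{equation}
In particular, $\OO(X\times Y)=\OO(X)\otimes\OO(Y)$ and
\begin{equation}\label{fields}
\der(X\times Y)=\bigl(\der(X)\otimes\OO(Y)\bigr)\oplus\bigl(\OO(X)\otimes\der(Y)\bigr).
\end{equation}
For $h\colon S\times T\to Y$ and $t\in T(k)$, we write $h_t=h(\cdot,t)$.

\begin{lemma}\label{rigid}
Let $h,h'\colon S\times T\to Y$ be morphisms of schemes.
\begin{enumerate}[$(i)$]
\item There is a closed subscheme $T'\subset T$ such that a morphism $R\to T$ factors through $T'$ if and only if $h$ and $h'$ agree on $S\times R$.
\item Assume that $T$ is connected, that $T'\neq\emptyset$, and that $h=h'$ on $S_0\times T$ for a closed subscheme $S_0\subset S$, possibly empty. If the restriction map
\[\homo(h_t^*\Omega_Y,\OO_S)\to\homo(h_t^*\Omega_Y,\OO_{S_0})\]
is injective for every $t\in T'(k)$, then $h=h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The equalizer of $h$ and $h'$ is closed. Fix an affine open $\spec A\subset T$. For each affine open $\spec B\subset S$, the equalizer is given by an ideal of $B\otimes A$. Expand its elements in a $k$-basis of $B$. The coefficients so obtained, for all $B$, generate the ideal of $T'$ in $A$.

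$(ii)$ Let $t\in T'(k)$ and let $A$ be a quotient of $\OO_{T,t}$ of finite length. We show that $\spec A\subset T'$ by induction on the length. If the length exceeds $1$, choose an ideal $I\subset A$ of length $1$. The restrictions of $h$ and $h'$ to $S\times\spec A$ agree modulo $I$, so they differ by an element of $\homo(h_t^*\Omega_Y,\OO_S)\otimes I$. This element vanishes on $S_0$, hence is zero. By Krull's intersection theorem, $T'$ contains an open neighbourhood of $t$ as a subscheme. Thus $T'$ is open and closed, and $T'=T$.
\end{proof}

The injectivity in $(ii)$ holds whenever $S$ is anti-affine, $S_0$ is a $k$-point and $h_t^*\Omega_Y$ is free.

An isomorphism $(p_Z,p_W)\colon V\to Z\times W$ defines a binary operation on $V$ by $p_Z(a*b)=p_Z(a)$ and $p_W(a*b)=p_W(b)$. It satisfies
\begin{equation}\label{band}
a*a=a,\qquad (a*b)*(c*d)=a*d.
\end{equation}
A morphism $V\times V\to V$ satisfying \eqref{band} is called a \emph{decomposition operation}. Every such operation arises as above, from projections that are unique up to isomorphisms of their targets. Indeed, fix $v\in V(k)$, and take for $p_Z$ and $p_W$ the retractions $a\mapsto a*v$ and $a\mapsto v*a$ onto their fixed subschemes. The inverse of $(p_Z,p_W)$ is then $*$. A morphism $Z\times W\to Z'\times W'$ respects the operations if and only if it is a product of morphisms $Z\to Z'$ and $W\to W'$.

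Part $(i)$ of the next lemma is the rigidity lemma of \cite{SS}.

\begin{lemma}\label{conseq}
Let $S$ be an anti-affine scheme and $T$ a connected scheme.
\begin{enumerate}[$(i)$]
\item If $h\colon S\times T\to Y$ is a morphism and some $h_t$ is constant, then $h$ factors through $T$.
\item If $\der(Y)=0$, $h\colon Y\times T\to Y$ is a morphism and some $h_t$ is the identity, then $h$ is the projection.
\item Let $Y$ be connected and let $g\colon S\to\aut_Y$ send some $s_0\in S(k)$ to the identity. Then $g(s)g(s')=g(s')g(s)$. If $Y=Y'\times Y''$, then $g$ factors through $\aut_{Y'}\times\aut_{Y''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, apply Lemma \ref{rigid} with $S_0$ a $k$-point $s_0$ and $h'(s,t)=h(s_0,t)$. For $(ii)$, apply it with $S_0=\emptyset$ and $h'$ the projection. For $(iii)$, let $*$ be the operation of $Y'\times Y''$ and consider
\[g(s)^{-1}g(s')g(s)y\qquad\text{and}\qquad g(s)^{-1}\bigl(g(s)a*g(s)b\bigr).\]
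Fix $y_0\in Y(k)$. The first expression is constant in $s$ for $(s',y)=(s_0,y_0)$, and the second one for $a=b=y_0$. By $(i)$, neither depends on $s$. They are therefore equal to $g(s')y$ and $a*b$ respectively, which proves both assertions.
\end{proof}

\section{Proof of Theorem \ref{refine}}

We have to show that every decomposition operation on $\prod_iY_i$ is a product of decomposition operations on the $Y_i$. We first explain how a decomposition operation produces shears.

\begin{proposition}\label{key}
Let $X$ be an anti-affine scheme, $Y$ a connected scheme, and $*$ a decomposition operation on $X\times Y$. Put
\[\theta_{x,x'}(y)=p_Y\bigl((x,y)*(x',y)\bigr).\]
For every $x_0\in X(k)$ we have
\begin{equation}\label{cocycle}
\theta_{x,x'}=\theta_{x,x_0}\circ\theta_{x_0,x'}=\theta_{x_0,x'}\circ\theta_{x,x_0},
\end{equation}
and $x\mapsto\theta_{x,x_0}$ is a morphism $X\to\aut_Y$ with $\theta_{x,x_0}^{-1}=\theta_{x_0,x}$.
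\end{proposition}

\begin{proof}
Note that $\theta_{x,x}=\id$. Let $*$ come from $(p_Z,p_W)\colon X\times Y\to Z\times W$. Fix $y\in Y(k)$ and define
\[c\colon X\times X\to X\times Y,\qquad c(x,x')=(x,y)*(x',y).\]
We claim that the sheaf $\mathcal G=(p_Yc)^*\Omega_Y$ is free.

Let $\mathcal F_1$ and $\mathcal F_2$ be the pull-backs of $\Omega_Z$ and $\Omega_W$ under $x\mapsto p_Z(x,y)$ and $x\mapsto p_W(x,y)$. The two decompositions of $X\times Y$ give
\[(p_Xc)^*\Omega_X\oplus\mathcal G=c^*\Omega_{X\times Y}=\pr_1^*\mathcal F_1\oplus\pr_2^*\mathcal F_2.\]
Let $e$ be the projector onto $\mathcal G$, with blocks $e_{ij}\colon\pr_j^*\mathcal F_j\to\pr_i^*\mathcal F_i$. We check that each block factors through a free sheaf of finite rank.

For $i\neq j$, formula \eqref{kunneth} gives $e_{ij}\in H^0(X,\mathcal F_i)\otimes\homo(\mathcal F_j,\OO_X)$, and each pure tensor factors through $\OO_{X\times X}$. For $i=j$, the same formula and $\OO(X)=k$ show that $e_{ii}$ is the pull-back of an endomorphism of $\mathcal F_i$. Hence $e_{ii}=\pr_i^*\Delta^*e_{ii}$, where $\Delta$ is the diagonal of $X$. Now $\Delta^*e_{ii}$ factors through $\Delta^*\mathcal G$, which is free because $p_Yc\Delta$ is the constant map with value $y$.

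It follows that $e$, and hence $\id_{\mathcal G}$, factors through some $\OO_{X\times X}^N$. So $\mathcal G$ is isomorphic to the image of an idempotent matrix with entries in $\OO(X\times X)=k$. This proves the claim.

Now apply Lemma \ref{rigid} with $S=X$, $S_0=\{x_0\}$, $T=X\times Y$ and $h(x,x',y)=\theta_{x,x'}(y)$. Take for $h'$ either of the compositions in \eqref{cocycle}. The morphisms $h$ and $h'$ agree for $x=x_0$, and also for $x'=x_0$. By the claim, $h_t^*\Omega_Y$ is free for every $t\in T(k)$. Hence $h=h'$. Setting $x'=x$ in \eqref{cocycle} gives the last assertion.
\end{proof}

\subsection*{Proof of Theorem \ref{refine} under assumption (I)}
By \eqref{fields} and induction, it suffices to treat two factors $X$ and $Y$. Let $*$ be a decomposition operation on $X\times Y$. Lemma \ref{conseq}~$(ii)$ applies to the family of endomorphisms $y\mapsto p_Y((x,y)*(x',y))$, and to its analogue for $X$. We may therefore write
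\[(x,y)*(x',y)=(x*_yx',\,y),\qquad (x,y)*(x,y')=(x,\,y*^xy'),\]
where $*_y$ and $*^x$ satisfy \eqref{band}. Fix $u\in X(k)$. The endomorphisms $x\mapsto(x*_yu)*_{y'}(u*_yx)$ form a family over $Y\times Y$, equal to the identity for $y=y'$. By Lemma \ref{conseq}~$(ii)$ again,
\[x=(x*_yu)*_{y'}(u*_yx).\]
Applying this identity to $x*_yx'$, and then to $x$ and $x'$, we get from \eqref{band}
\[x*_yx'=(x*_yu)*_{y'}(u*_yx')=x*_{y'}x'.\]
So $*_y$ is an operation $*_X$ that does not depend on $y$. Likewise, $*^x$ is a fixed operation $*_Y$. Finally,
\begin{align*}
(x*_Xx',\,y*_Yy')&=(x*_Xx',y)*(x*_Xx',y')\\
&=\bigl((x,y)*(x',y)\bigr)*\bigl((x,y')*(x',y')\bigr)=(x,y)*(x',y'),
\end{align*}
as required.

\subsection*{Proof of Theorem \ref{refine} under assumption (II)}
Consider first two factors $X$ and $Y$, with $X$ anti-affine. Let $*$ come from $(p_Z,p_W)\colon X\times Y\to Z\times W$. Proposition \ref{key} and condition (b) for $(X,Y)$ give $\theta_{x,x'}=\id$. Hence the morphism
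\[(x,x')\mapsto p_Y\bigl((x,y)*(x',y')\bigr)\]
is constant when $y=y'\in Y(k)$. By Lemma \ref{conseq}~$(i)$, its value depends only on $(y,y')$. This defines a decomposition operation on $Y$, corresponding to some $Y=Y'\times Y''$, and $p_Y$ respects the operations. Thus $p_Y$ is the product of morphisms $q'\colon Z\to Y'$ and $q''\colon W\to Y''$.

Fix $y_0=(a_0,b_0)\in Y(k)$. We identify $X=X\times\{y_0\}$ with $X'\times X''$, where $X'=q'^{-1}(a_0)$ and $X''=q''^{-1}(b_0)$. Both schemes are anti-affine. The point $p_Z(x',x'',y)$ does not depend on $x''$ for $y=y_0$, hence for any $y$ by Lemma \ref{conseq}~$(i)$. Likewise, $p_W$ does not depend on $x'$. We can thus define
\begin{align*}
u'&\colon X'\times Y'\to Z,& u'(x',a)&=p_Z(x',x'',a,b_0),\\
u''&\colon X''\times Y''\to W,& u''(x'',b)&=p_W(x',x'',a_0,b).
\end{align*}
Over $b=b_0$, the map $(p_Z,p_W)$ restricts to an isomorphism $X'\times X''\times Y'\to Z\times X''$. This isomorphism is the fibre product over $Y'$ of $u'$ and of a $Y'$-endomorphism of $X''\times Y'$. A $k$-point of $X''$ exhibits $u'$ as a retract of it, so $u'$ is an isomorphism. By symmetry, so is $u''$.

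Now $(u'\times u'')^{-1}\circ(p_Z,p_W)$ is an automorphism of $X\times Y$ over $Y$, equal to the identity over $y_0$. By (b) for $(Y,X)$, it is the identity. This settles the case of two factors.

In general, order the factors so that $Y_1,\ldots,Y_{m-1}$ are anti-affine, and put $X=Y_1$ and $Y=\prod_{j\geq2}Y_j$. By induction, we only need (b) for $(X,Y)$ and $(Y,X)$. After a translation, any morphism $X\to\aut_Y$ factors through $\prod_{j\geq2}\aut_{Y_j}$ by Lemma \ref{conseq}~$(iii)$, so it is constant. Next, let $g\colon Y\to\aut_X$ be a morphism and let $2\leq j\leq m-1$. The restriction of $g$ to a copy of $Y_j$ through a $k$-point of $Y$ is constant. By Lemma \ref{conseq}~$(i)$, $g(y)x$ does not depend on the coordinate $y_j$. So $g$ factors through $Y_m$, and is constant.\qed

\section{Proof of Theorems \ref{main} and \ref{variants}}

We begin with connected families of automorphisms. The following statement replaces the usual description of the neutral component.

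\begin{proposition}\label{families}
Let $X=\prod_iY_i$, where $(Y_i,Y_j)$ satisfies {\rm(a)} for all $i\neq j$. Let $T$ be a connected scheme and $\varphi\in\aut_X(T)$. If some $\varphi_t$ lies in $\prod_i\aut_{Y_i}(k)$, then $\varphi\in\prod_i\aut_{Y_i}(T)$.
\end{proposition}

\begin{proof}
Fix $i$. A choice of $k$-points in the other factors gives a section $s_i$ of the projection $p_i\colon X\to Y_i$. We apply Lemma \ref{rigid} with $S=X$, $S_0=s_i(Y_i)$, $h=p_i\varphi$ and $h'=p_i\varphi s_ip_i$.

Suppose that $h_t=h'_t$, so that $p_i\varphi_t=\psi p_i$ for an endomorphism $\psi$ of $Y_i$. Then $\psi$ has the section $s=p_i\varphi_t^{-1}s_i$, which is a closed immersion $Y_i\to Y_i$. The descending chain of closed subschemes $s^r(Y_i)$ stabilizes, so $s$ and $\psi$ are automorphisms. By \eqref{kunneth} and (a),
\[\homo(h_t^*\Omega_{Y_i},\OO_X)\simeq\der(Y_i)\otimes\bigotimes_{j\neq i}\OO(Y_j)=\der(Y_i),\]
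and restriction to $S_0$ is injective on this space. Hence $h=h'$. So $\varphi$ is a product of families of endomorphisms of the $Y_i$, and the same argument applies to $\varphi^{-1}$.
\end{proof}

Individual automorphisms are handled by the next lemma.

\begin{lemma}\label{points}
Assume that $X=\prod_iY_i$ satisfies the conclusion of Theorem \ref{refine}, and let $\varphi\in\aut_X(k)$.
\begin{enumerate}[$(i)$]
\item If the $Y_i$ are indecomposable, then there are a permutation $\sigma$ and isomorphisms $\varphi_j\colon Y_{\sigma(j)}\to Y_j$ such that $p_j\varphi=\varphi_jp_{\sigma(j)}$ for all $j$.
\item If no two of the $Y_i$ have isomorphic nontrivial direct factors, then $\varphi\in\prod_i\aut_{Y_i}(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\varphi$ as an isomorphism $X\to Y_j\times\prod_{l\neq j}Y_l$. We get direct factors $Z_{ij}$ of $Y_i$ such that $p_j\varphi$ is the projection to $\prod_iZ_{ij}$, followed by an isomorphism with $Y_j$.

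In case $(i)$, $Z_{ij}$ is nontrivial for exactly one index $i=\sigma(j)$, and then $Y_i\to Z_{ij}$ is an isomorphism. The map $\sigma$ is surjective, because $\varphi$ is a monomorphism and no $Y_i$ is trivial. In case $(ii)$, $Z_{ij}$ is trivial for $i\neq j$. So $p_j\varphi$ factors through $p_j$, and so does $p_j\varphi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{variants}]
Let $k$ be arbitrary. All the functors involved are fpqc sheaves, and (a) is insensitive to field extensions. We may thus assume $k=\bar k$. The natural morphisms in both theorems are injective.

We first prove necessity. Suppose that (a) fails for $(Y_i,Y_j)$, and choose $f\in\OO(Y_i)\setminus k$ and $0\neq v\in\der(Y_j)$. By \eqref{fields}, the vector field $fv$ is not in $\bigoplus_l\der(Y_l)$. So the automorphism $\id+\varepsilon fv$ over $k[\varepsilon]/(\varepsilon^2)$ is not in the image. If (b) fails for $(Y_i,Y_j)$, then we get a shear whose $j$-th coordinate depends on two factors. It is a $k$-point outside the image. In Theorem \ref{variants}~$(i)$, exchanging isomorphic nontrivial direct factors of $Y_i$ and $Y_j$ also gives a $k$-point outside the image.

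For sufficiency, Theorem \ref{variants}~$(ii)$ follows from Theorem \ref{refine} and Lemma \ref{points}. Assume now that the $Y_i$ are independent. If two of them are not anti-affine, then (a) forces $\der(Y_j)=0$ for every $j$. So (I) or (II) holds, and Lemma \ref{points} gives surjectivity on $k$-points in the two remaining statements. Let $T$ be a connected scheme, $t\in T(k)$ and $\varphi$ a $T$-point of the target. By Proposition \ref{families}, $\varphi_t^{-1}\varphi$ is in the image, hence so is $\varphi$. Every point with values in a $k$-algebra is defined over a finitely generated subalgebra, so this completes the proof.
\end{proof}

\section{Proof of Corollary \ref{cor}}

We only have to translate condition (b).

\begin{proposition}\label{albanese}
Let $X$ be an anti-affine variety and $Y$ a variety. There is a nonconstant morphism $X\to\aut_Y$ if and only if $G(X)$ acts nontrivially on $Y$.
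\end{proposition}

\begin{proof}
Fix $x_0\in X(k)$ and let $\gamma\colon X\to G(X)$ be the universal morphism with $\gamma(x_0)=0$. On the fppf site of $k$-schemes of finite type, let $\mathcal A$ be the abelian sheaf generated by $X$ with the single relation $x_0=0$. Let $\Gamma\subset\mathcal A(k)$ be the subgroup generated by $X(k)$.

Suppose that $\mathcal A$ acts on a variety $V$, and let $\mathcal A_v$ be the stabilizer of $v\in V(k)$. We claim that $\mathcal A/\mathcal A_v$ is represented by a locally closed subvariety of $V$. Consider the morphisms
\[o_r\colon X^{2r}\to V,\qquad (x_1,\ldots,x_{2r})\mapsto(x_1-x_2+\cdots+x_{2r-1}-x_{2r})\cdot v.\]
The closures of their images are irreducible and increase with $r$, so they stabilize. Hence $\Gamma v$ contains all $k$-points of a dense open subset of its closure. By homogeneity, $\Gamma v=O(k)$ for a locally closed subvariety $O$. As $X\times O$ is reduced, $O$ is stable under $\mathcal A$. For large $r$, the morphism $o_r$ is faithfully flat over a dense open subset of $O$, whose $\Gamma$-translates cover $O$. So $\mathcal A\to O$ is an epimorphism of sheaves, which proves the claim. In particular, $\mathcal A/\mathcal A_v$ is a commutative algebraic group.

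Let $K$ be the kernel of the homomorphism $\mathcal A\to G(X)$ induced by $\gamma$. By the claim, $\mathcal A/K$ is an algebraic subgroup of $G(X)$ through which $\gamma$ factors. By universality, $G(X)=\mathcal A/K$. Composing a nontrivial action of $G(X)$ with $\gamma$ therefore gives a nonconstant morphism $X\to\aut_Y$.

Conversely, let $g\colon X\to\aut_Y$ be nonconstant. We may assume $g(x_0)=\id$. By Lemma \ref{conseq}~$(iii)$, $g$ defines a nontrivial action of $\mathcal A$ on $Y$. For $y\in Y(k)$, the pointed morphism $X\to\mathcal A/\mathcal A_y$ factors through a homomorphism from $G(X)$, so $K\subset\mathcal A_y$. Thus every section of $K$ fixes all $k$-points of $Y$. Since $Y$ is reduced, Lemma \ref{rigid}~$(i)$ with $T=Y$ shows that $K$ acts trivially. The action therefore descends to $G(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\der(Y_j)=0$, then $(Y_i,Y_j)$ satisfies (b) by Lemma \ref{conseq}~$(ii)$. The criterion now follows from Theorem \ref{main} and Proposition \ref{albanese}. If $\der(X)=0$, then $\der(Y_j)=0$ for all $j$ by \eqref{fields}. Finally, let $Y$ be an anti-affine variety with only constant morphisms to abelian varieties. By Chevalley's structure theorem, $Y\to G(Y)$ factors through an affine subgroup. It is then constant, so $G(Y)=0$.
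\end{proof}

\section{Proof of Theorem \ref{toric}}

We use the standard notation for toric varieties (see \cite{CLS}): $M$ and $N$ are dual lattices, $\Sigma$ is a fan in $N_\RR$, rays are identified with their primitive vectors, and $\chi^u$ is the character attached to $u\in M$. If $C$ is the convex cone generated by the rays of $\Sigma$, then $\OO(X_\Sigma)=k[C^\vee\cap M]$. We say that a variety is \emph{rigid} if it has no nontrivial $\GA$-action. The first two lemmas compare the toric notions with the abstract ones.

\begin{lemma}\label{diagonal}
Let $X$ be a toric variety with torus $\TT$, and let $X=Z\times W$ as schemes. If $\TT$ acts through $\aut_Z\times\aut_W$, then this is a product of toric varieties. This is always the case when $X$ is anti-affine.
\end{lemma}

\begin{proof}
The factors $Z$ and $W$ are normal varieties. The action of $\TT\times\TT$ on $Z\times W$ commutes with the diagonal action of $\TT$, so it preserves the open $\TT$-orbit. If $(z,w)$ is the neutral element of that orbit, we get $\TT=\TT z\times\TT w$. So $\TT z$ and $\TT w$ are quotient tori of $\TT$, open in $Z$ and $W$, and the first assertion follows. If $X$ is anti-affine, then so are $Z$ and $W$, and Proposition \ref{families} applies to the action of $\TT$.
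\end{proof}

For part $(i)$ below, compare \cite{Ber}. As in \cite{De,LL}, the proof uses the conjugacy of maximal tori.

\begin{lemma}\label{antitoric}
Let $F$ be an anti-affine toric variety with torus $\TT$.
\begin{enumerate}[$(i)$]
\item A toric variety isomorphic to $F$ as a variety is isomorphic to $F$ as a toric variety.
\item If $F$ is rigid, then every automorphism of $F$ preserves $\TT\subset F$. Moreover, $(S,F)$ then satisfies {\rm(b)} for every variety $S$ with $\OO(S)^\times=k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=H^0(F_{\mathrm{reg}},\omega^{-d})$. It has a basis of eigenvectors indexed by the $u\in M$ with $\langle\rho,u\rangle\geq-d$ for all rays $\rho$. This set is finite because $C=N_\RR$. For large $d$ it contains $0$ and a basis of $M$, so the rational map defined by $V$ is an immersion on $\TT$. Hence $\aut_F(k)$ embeds in $\mathrm{GL}(V)$.

Let $\varphi\colon F'\to F$ be an isomorphism of varieties, with $F'$ toric. It transports the torus of $F'$ to a subtorus $\TT'\subset\mathrm{GL}(V)$. By \cite[Prop.~2.2]{Borel}, the group $H$ generated by $\TT$ and $\TT'$ is closed and connected, and some multiplication map $\mu\colon(\TT\times\TT')^r\to H$ is surjective. In particular, $H(k)\subset\aut_F(k)$. An automorphism commuting with $\TT$ acts by a translation on the open orbit, so it lies in $\TT$. Thus $\TT$, and likewise $\TT'$, is a maximal torus of $H$. Choose $h\in H(k)$ with $h\TT'h^{-1}=\TT$. Then $h\varphi$ identifies the open orbits. An isomorphism of varieties between tori is a group isomorphism up to translation, so $(i)$ follows.

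The rational action of $H$ on $F$ is regular. Indeed, it becomes regular after pull-back by $\mu$, and $\mu$ is faithfully flat over a dense open subset $H_0\subset H$. So the action is regular on $H_0\times F$, and then everywhere by translation.

Now let $F'=F$ be rigid. Then $H$ contains no $\GA$, so it is a torus and $\TT'=\TT$. Hence $\varphi$ preserves the open orbit. Finally, let $g\colon S\to\aut_F$ be a morphism. For each $t\in\TT(k)$, the morphism $s\mapsto g(s)t$ takes values in $\TT$, so it is constant. By density, $g$ is constant.
\end{proof}

The next lemma adapts a classical construction of affine geometry.

\begin{lemma}\label{replica}
Let $X$ be a rigid variety and $0\neq f\in\OO(X)$. Then the open subset $X_f$ is rigid.
\end{lemma}

\begin{proof}
Let $\alpha$ be a nontrivial $\GA$-action on $X_f$. The unit $f$ is invariant, so $\beta(s,x)=\alpha(f(x)^ds,x)$ is again a nontrivial action. We show that it extends to $X$ for large $d$.

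Let $U\subset X$ be a nonempty affine open, and let $u_1,\ldots,u_r$ generate $\OO(U)$. The closed subset $\{0\}\times U_f$ of the affine variety $\AF^1\times U_f$ lies in $\alpha^{-1}(U_f)$. So we can write $\alpha^*u_j=u_j+sP_j/Q$, with $P_j,Q\in\OO(U_f)[s]$ and $Q\equiv1\bmod s$. After the substitution $s\mapsto f^ds$ with $d$ large, $sP_j$ lies in $\OO(U)[s]$ and $Q$ lies in $1+f\OO(U)[s]$. Hence $\beta$ is regular near $\AF^1\times(U\setminus U_f)$. Finitely many such $U$ cover $X$, so $\beta$ extends to an action on $X$, a contradiction.
\end{proof}

\begin{lemma}\label{rigidtoric}
Every automorphism of a product of rigid toric varieties preserves the open torus.
\end{lemma}

\begin{proof}
Consider first one rigid toric variety $X=X_\Sigma$. Put $L=C\cap(-C)$ and let $\Sigma_L$ be the set of cones of $\Sigma$ contained in $L$. The rays of $\Sigma_L$ generate the face $L$ of $C$, so $\Sigma_L$ defines an anti-affine toric variety $F$ with lattice $N\cap L$. Let $\pi\colon X\to B=\spec\OO(X)$ be the natural map. Here $B$ is the affine toric variety of the cone $C/L$; call its torus $\TT_B$. We claim that:
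\begin{enumerate}[(1)]
\item $\pi^{-1}(\TT_B)\simeq F\times\TT_B$, and $F$ is rigid;
\item each closed fibre of $\pi$ over an orbit of codimension one is either not integral, or isomorphic to a proper open subset of $F$.
\end{enumerate}

The open set $\pi^{-1}(\TT_B)$ has fan $\Sigma_L$ and is of the form $X_{\chi^u}$. So (1) follows from Lemma \ref{replica}. An orbit of codimension one corresponds to a face $C'=C\cap u^\perp$, with $u\in C^\vee\cap M$, which is a half-space with boundary $L$. Let $N'=N\cap\RR C'$, and let $\ell\colon N'\to\ZZ$ be the surjection that vanishes on $L$ and is nonnegative on $C'$. Let $X'$ be the toric variety with lattice $N'$ given by the cones of $\Sigma$ in $C'$. On $X_{\chi^u}$, the map $\pi$ is the product of $\chi^\ell\colon X'\to\AF^1$ with the identity of a torus.

The fibre in question is therefore the divisor $\sum_\rho\ell(\rho)D_\rho$ of $X'$. If it is integral, then $X'$ has a single ray $\rho$ outside $L$, and $\ell(\rho)=1$. In that case the fan of $X'$ is a subfan of $\Sigma_L\times\{0,\rho\}$. So $X'$ is an open subset of $F\times\AF^1$ containing $F\times\GM$. It differs from $F\times\AF^1$, since $X_{\chi^u}$ is rigid by Lemma \ref{replica}. This proves (2).

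Properties (1) and (2) pass to products: a product of rigid anti-affine varieties is rigid by Proposition \ref{families}, and the rest is immediate. So let $X$ be any toric variety satisfying (1) and (2). By the Ax--Grothendieck theorem, $F$ is not isomorphic to a proper open subset of itself. Hence $B\setminus\TT_B$ is the closure of the set of $k$-points whose fibre is not isomorphic to $F$. Every automorphism of $X$ descends to $B$, so it preserves $F\times\TT_B$ and permutes the fibres over $\TT_B$. By Lemma \ref{antitoric}~$(ii)$, it preserves the open torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
$(i)$ The hypotheses depend only on the fans, so we may assume $k=\bar k$. Each factor has a nonzero vector field. If $\OO(X)\neq k$, then (a) fails for some pair, and $\iota$ is not surjective, as in the proof of Theorem \ref{main}. If $\OO(X)=k$, then the $X_i$ are indecomposable and pairwise non-isomorphic as schemes, by Lemmas \ref{diagonal} and \ref{antitoric}. A toric variety is rational, so it has only constant morphisms to abelian varieties. We conclude by Corollary \ref{cor}.

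$(ii)$ If $Y_i=\GM$, then $Y_i$ has a nonconstant morphism to the torus of any $Y_j$. If $\OO(Y_i)\neq k$, then $Y_i$ has a nonconstant morphism to $\GA$. The resulting shears show that the conditions are necessary.

Assume that they hold. No $Y_i$ has a torus factor, so the rays of its fan span the ambient space linearly and $\OO(Y_i)^\times=k^\times$. If all the $Y_i$ are anti-affine, we apply $(i)$.

Suppose that at least two of them are not anti-affine. Then all of them are rigid. By Lemma \ref{rigidtoric}, an automorphism of $X$ comes, up to translation, from an automorphism $\psi$ of its fan $\prod_i\Sigma_i$, with lattice $N=\bigoplus_iN_i$. Let $e_i$ be the projector onto $N_i$ and put $e'_j=\psi^{-1}e_j\psi$. Each ray is fixed or killed by each of these projectors, so they all commute. Hence $N_i=\bigoplus_je'_jN_i$. The fan of $X$ is the product of the fans $\psi^{-1}\Sigma_j$, and taking its cones in $(N_i)_\RR$ gives $\Sigma_i=\prod_je'_j\Sigma_i$. By indecomposability, $\psi(N_i)\subset N_j$ for some $j$. The same holds for $\psi^{-1}$. So $\psi$ permutes the pairs $(N_i,\Sigma_i)$, and our automorphism is in the image of $\iota$.

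Suppose finally that $Y_1$ is the only factor that is not anti-affine. Then $Y_2,\ldots,Y_m$ are rigid. For $i\geq2$, condition (b) holds for $(Y_i,Y_j)$ because $G(Y_i)=0$, and for $(Y_1,Y_i)$ by Lemma \ref{antitoric}~$(ii)$. So Theorem \ref{refine} applies. By part $(i)$ and Lemma \ref{points}~$(ii)$, it suffices to show that $Y_1$ and $\prod_{i\geq2}Y_i$ have no common nontrivial direct factor. By Theorem \ref{refine} and Lemma \ref{diagonal}, the direct factors of the latter are products of some of the $Y_i$.

Assume then that $Y_1\simeq Y_i\times W$ with $i\geq2$. The variety $W$ is nontrivial and has only constant units. By Lemma \ref{conseq}~$(i)$, the action of the torus $\TT$ of $Y_1$ descends to $W$. It thus has the form
\[t\cdot(y,w)=\bigl(g(t,w)y,\ t\cdot w\bigr),\qquad g\colon\TT\times W\to\aut_{Y_i}.\]
By Lemma \ref{antitoric}~$(ii)$, $g$ does not depend on $w$. Lemma \ref{diagonal} now shows that $Y_1$ is decomposable as a toric variety, a contradiction.
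\end{proof}

\begin{remark}
The two criteria in Theorem \ref{toric} are different. Let $F$ be the toric del Pezzo surface of degree $6$, which is rigid, and let $Y$ be the complement of a torus-fixed point in $F\times\AF^1$. Then $Y$ is an indecomposable toric variety satisfying (1) and (2) in the proof of Lemma \ref{rigidtoric}. Its automorphisms preserve the open torus, so it is rigid. For $X=Y\times Y$, the morphism $\iota$ is therefore bijective on $k$-points, but it is not an isomorphism.
\end{remark}

\end{document}
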